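\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\P{\mathsf P}
\def\E{\mathsf E}
\def\hP{\mathbb P}
\def\hE{\mathbb E}
\def\R{\mathbb R}
\def\cF{\mathcal F}
\def\cJ{\mathcal J}
\def\cP{\mathcal P}
\def\cW{\mathcal W}
\def\ud{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A stopping game with foresight and arbitrary payoffs]{Saddle points and perfect Bayesian equilibria\\ in a stopping game with foresight and arbitrary payoffs}
\author{Claude}
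\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve, for all ordered continuous payoffs, the zero-sum stopping game of De Angelis, Hobson and Palczewski in which the minimiser knows where a Brownian motion will leave an interval. The value is the support function of a relative convex hull in three dimensions. The informed player reflects her opponent's belief between two barriers, and the uninformed player always has a pure optimal stopping time. His strategy may need memory beyond the current state and belief. Under a basic convexity assumption we give a necessary and sufficient condition for the existence of a Markovian perfect Bayesian equilibrium. The condition holds whenever the lower payoff is concave, and it fails for arbitrarily small quadratic perturbations of certain linear payoffs.
\end{abstract}

\maketitle

\section{Introduction}

Two players watch a Brownian motion $X$ until it leaves $(0,1)$, and either of them may end the game earlier. The minimiser pays the maximiser $f(X)$ if she stops first, $g(X)$ if he does, and $h(X)$ in case of a tie, where $g\le h\le f$. With symmetric information the graph of the value is the shortest path between the graphs of $g$ and $f$ (Peskir \cite{Pes}). De Angelis, Hobson and Palczewski \cite{DHP} recently introduced a version in which the minimiser knows the exit point of $X$ from the outset. They defined a Markovian notion of perfect Bayesian equilibrium (PBE), and their main theorem \cite[Thm.~6.7]{DHP} constructs one from the running maximum of $X$. It assumes that $(1-x)g(x)$ is strictly concave and $xf(x)$ is strictly convex. It also requires smooth increasing payoffs, concavity of $g$ on an interval containing the stopping boundary, uniqueness of the root that defines this boundary, and two inequalities for that root.

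In this paper we solve the game for arbitrary continuous $g\le f$. We obtain a geometric formula for the value and a saddle point which remains one, at the updated belief, for as long as play continues. The minimiser's strategy is Markovian in the state and the belief. The maximiser's strategy is a pure stopping time.

One would like the maximiser's strategy to be Markovian too. We show that this is impossible in general, even if he may randomise. For example, the game with
\[
f(x)=9x,\qquad g(x)=7x+x^2,\qquad h(1)=f(1)
\]
has no PBE in the sense of \cite{DHP}, although $(1-x)g$ is strictly concave and $xf$ is strictly convex. Within the class defined by these two properties we determine exactly when a PBE exists. The obstruction is that the minimiser may bring the belief to the same level, measured by an odds ratio, from a whole interval of positions. The maximiser must then remember where this happened.

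Dynkin games with asymmetric information were studied by Gr\"un \cite{Gru} and by Gensbittel and Gr\"un \cite{GG}. Reflection of a likelihood ratio by the informed player is due to De Angelis, Ekstr\"om and Glover \cite{DEG}, who prove a verification theorem for games with an unknown drift. De Angelis, Merkulov and Palczewski \cite{DMP} prove in great generality that a saddle point exists when both players randomise, and De Angelis, Palczewski and Smith \cite{DPS} characterise saddle points by martingale conditions. So existence of the value is not new here. What is new is its formula and the form of the strategies. Markovian randomised equilibria under full information are treated by Christensen and Lindensj\"o \cite{CL}.

Our method draws on two older ideas. The first is to describe the uninformed player by the vector of payoffs that he guarantees against the types of his opponent, as in Aumann and Maschler \cite{AM} and in the dual strategies of \cite{GG,GO}. The second is the duality between martingales in a non-convex domain and minimal locally concave functions, developed by Stolyarov and Zatitskiy \cite{SZ}. Our hull is a closed version of the induced convex hull of \cite{ISVZ}. The flat pieces that obstruct a PBE are analogues of the ``angles'' of Bellman functions on BMO \cite{IOSVZ}. Our proofs do not rely on the results of these papers.

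The paper makes three contributions. First, Theorem \ref{thm:saddle} solves the game under part (i) alone of the six-part Assumption 2.3 of \cite{DHP}. Second, Theorem \ref{thm:PBE} replaces the sufficient conditions of \cite{DHP} for a PBE by a necessary and sufficient one. Third, Theorems \ref{thm:concave} and \ref{thm:no} decide this condition for every concave $g$ and for a class of convex quadratic $g$. Closed forms are obtained only for concave $g$. In general the strategies are expressed through the hull, and the maximiser's involves a measurable selection.

\subsection{Structure of the paper}
Section \ref{sec:problem} sets up the game. Section \ref{sec:PBE} recalls the notion of PBE and outlines the results. In Section \ref{sec:hull} we construct the candidate value, and in Section \ref{sec:saddle} we construct and verify the saddle point. Section \ref{sec:exist} contains the criterion for a PBE. Section \ref{sec:examples} applies it to two classes of payoffs.

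\section{Problem formulation}\label{sec:problem}

Under $\P_x$ the process $X$ is a Brownian motion started at $x$, with augmented filtration $(\cF_t)$. For an interval $I$ let $T_I$ be the exit time from the interior of $I$. Put $T=T_{(0,1)}$ and $\theta=X_T$. A \emph{randomised stopping time} has the form $\inf\{t:\xi_t>\upsilon\}$, where $\upsilon$ is an independent uniform variable and the \emph{generating process} $\xi$ is adapted, non-decreasing and right-continuous, with $\xi_{0-}=0$ and $\xi_t=1$ for $t\ge T$. A stopping time bounded by $T$ is called \emph{pure}.

Player 2, the maximiser, chooses a randomised stopping time $\sigma$ with generating process $\zeta$. Player 1, the minimiser, knows her \emph{type} $\theta$. She chooses randomised stopping times $\tau_0,\tau_1$ with generating processes $\xi^0,\xi^1$, and stops at $\tau=\tau_\theta$. The players randomise independently. Player 1 pays
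\[
\cP(\sigma,\tau)=f(X_\tau)\ind_{\{\tau<\sigma\}}+g(X_\sigma)\ind_{\{\sigma<\tau\}}+h(X_\tau)\ind_{\{\sigma=\tau\}}.
\]
For $x\in(0,1)$ and $p\in[0,1]$, the game started at $(x,p)$ is played under
\[
\hP^p_x=p\,\P_x(\,\cdot\,|\,\theta=1)+(1-p)\,\P_x(\,\cdot\,|\,\theta=0).
\]
The original game has $p=x$. The next assumption is in force throughout.

\begin{assumption}\label{ass:1}
The functions $f,g$ are continuous on $[0,1]$, $h$ is Borel, and $g\le h\le f$.
\end{assumption}

Adding a constant to all payoffs, we may and do suppose that $g\ge0$. Put $C=\max f$. Vectors in $\R^2$ are written $u=(u^0,u^1)$, and $e_0,e_1$ are the unit vectors. Inequalities, minima and maxima of vectors are taken in each coordinate. Define
\[
F(x)=(1-x,x)f(x),\qquad G(x)=(1-x,x)g(x),\qquad H(x)=(1-x,x)h(x).
\]
Let $\tilde G$ equal $G$ on $(0,1)$ and $H$ on $\{0,1\}$. Since $\P_x(\theta=1|\cF_t)=X_{t\wedge T}$, we have
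\begin{equation}\label{eq:weights}
\hE^p_x[\cP(\sigma,\tau)]=\sum_{i=0,1}\lambda^i\cJ^i_x(\sigma,\tau_i),\qquad \lambda=\Big(\frac{1-p}{1-x},\frac px\Big),
\end{equation}
where
\[
\cJ^i_x(\sigma,\tau_i)=\E_x\big[F^i(X_{\tau_i})\ind_{\{\tau_i<\sigma\}}+G^i(X_\sigma)\ind_{\{\sigma<\tau_i\}}+H^i(X_\sigma)\ind_{\{\sigma=\tau_i\}}\big].
\]
We use the sum in \eqref{eq:weights} for arbitrary \emph{weights} $\lambda\in[0,\infty)^2$. The following assumption is needed only in Sections \ref{sec:exist} and \ref{sec:examples}.

\begin{assumption}\label{ass:2}
We have $h(0)=g(0)$ and $G^0$ is strictly concave. On $(0,1)$ we have $f>g$, $f\in C^2$ and $(F^1)''>0$.
\end{assumption}

The generator inequalities in \cite[Assumption 2.3(iv)]{DHP} say that $(G^0)''<0$ and $(F^1)''>0$. Hence all payoffs considered in \cite{DHP} satisfy Assumption \ref{ass:2}.

\section{Perfect Bayesian equilibria}\label{sec:PBE}

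\subsection{Beliefs and Markovian strategies}
A strategy of Player 1 is described by the surviving weights $\Lambda^i_t=\lambda^i(1-\xi^i_t)$. For $t<T$ with $\Lambda_t\ne0$, Bayes' rule gives the belief
\begin{equation}\label{eq:belief}
p_t=\hP^p_x(\theta=1\,|\,\cF_t,\tau>t)=\frac{\Lambda^1_tX_t}{\Lambda^0_t(1-X_t)+\Lambda^1_tX_t}.
\end{equation}
Given $X_t$, the belief carries the same information as the \emph{odds ratio} $\Lambda^1_t/\Lambda^0_t$. The original game starts with odds ratio $1$. The next definition collects \cite[Defs.~3.3--3.5]{DHP}.

\begin{definition}\label{def:PBE}
Let $(\sigma^p,\tau^p)_{p\in(0,1)}$ have generating processes $\zeta^p,\xi^{0,p},\xi^{1,p}$ that are measurable functions of $(t,X,p)$. This family is a PBE if there is a Borel set $A\subset(0,1)^2$, containing the diagonal, such that for each $(x,p)\in A$:
\begin{itemize}
\item[(P1)] almost surely, $\xi^{0,p}_t\vee\xi^{1,p}_t<1$ and $(X_t,p_t)\in A$ for all $t<T$;
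\item[(P2)] for $\nu\in\{\zeta,\xi^0,\xi^1\}$, every stopping time $\eta<T$, every $s\ge0$ and every bounded Borel $\varphi$,
\[
\hE^p_x\Big[\varphi\Big(\frac{1-\nu^p_{\eta+s}}{1-\nu^p_\eta}\Big)\Big|\,\cF_\eta,\tau^p>\eta\Big]=\hE^{p_\eta}_{X_\eta}\big[\varphi(1-\nu^{p_\eta}_s)\big]\quad\text{on }\{\nu^p_\eta<1\};
\]
\item[(P3)] $(\sigma^p,\tau^p)$ is a saddle point of the game started at $(x,p)$.
\end{itemize}
\end{definition}

\subsection{Outline of the main theorems}
The results take the following form.
\begin{itemize}
\item For each $x$ there is a convex set $K_x\subset\R^2$ of payoff vectors that Player 2 can guarantee with a pure stopping time. The value is $\max_{u\in K_x}\lambda\cdot u$.
\item Player 1 stops as little as is needed to keep the odds ratio between two barriers, which are read off $K_x$.
\item Under Assumption \ref{ass:2} there is only an upper barrier $\beta$. A PBE exists if and only if every interval on which $\beta$ is a constant $b<1$ lies in the set where the value at odds ratio $b$ equals $g$.
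\end{itemize}

\section{Construction of a candidate value}\label{sec:hull}

Consider the compact subsets of $[0,1]\times\R^2$
\[
D=\{(x,u):0\le u\le F(x)\},\qquad \Sigma=\{(x,u):0\le u\le\tilde G(x)\}.
\]
A subset of $D$ is \emph{stable} if it is closed and contains every segment that lies in $D$ and has both endpoints in the subset. Let $K$ be the intersection of all stable sets containing $\Sigma$. It is stable. We write $K_x\subset\R^2$ for its section at $x$, and $K_I,\Sigma_I,D_I$ for the parts of these sets lying over $I\subset[0,1]$. A segment is \emph{vertical} if $x$ is constant on it. Our candidate value and its set of maximisers are
\begin{equation}\label{eq:V}
V(x,\lambda)=\max_{u\in K_x}\lambda\cdot u,\qquad \Phi(x,\lambda)=\{u\in K_x:\lambda\cdot u=V(x,\lambda)\}.
\end{equation}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{itemize}
\item[(i)] If $I$ is a compact interval and $A\subset D_I$ is stable and contains $\Sigma_I\cup K_{\partial I}$, then $K_I\subset A$. In particular $K_I\subset\conv(\Sigma_I\cup K_{\partial I})$.
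\item[(ii)] $K_x$ is convex, and $0\le u'\le u\in K_x$ implies $u'\in K_x$. Moreover $K\subset\conv\Sigma$, and $K=\Sigma$ over $\{0,1\}$.
\item[(iii)] $V$ is continuous and $\Phi$ has a closed graph.
\item[(iv)] $V(\cdot,\lambda)$ is concave on an interval $I$ if each $\Phi(z,\lambda)$, $z\in I$, contains a point $u\le\inf_IF$. In particular it is concave near $x$ if $u<F(x)$ for all $u\in\Phi(x,\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Remove $K_I\setminus A$ from $K$. The remaining set is closed and contains $\Sigma$. A segment in $D$ with endpoints in this set lies in $K$, and its part over $I$ has endpoints in $A$, so lies in $A$. The remaining set is therefore stable, and it equals $K$.

(ii) Convexity is clear. For $s_0,s_1\in[0,1]$ the affine map $(x,u)\mapsto(x,s_0u^0,s_1u^1)$ sends $D$ into $D$ and $\Sigma$ into $\Sigma$. So the preimage of $K$ in $D$ is stable and contains $\Sigma$, hence $K$. The last claims hold because $D\cap\conv\Sigma$ is stable.

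(iii) $V$ is Lipschitz in $\lambda$, and it is upper semicontinuous because $K$ is compact. Let $u\in K_x$ and $u_\eps=(u-(\eps,\eps))^+$. For small $\delta$, the segments from $(x,u_\eps)$ to those of the points $(x\pm\delta,0)$ that lie over $[0,1]$ are in $D$, hence in $K$. This gives lower semicontinuity. The closed graph follows.

(iv) The segment joining two such maximisers lies in $D$, hence in $K$. The last claim follows from the closed graph.
\end{proof}

Let $K^\circ=\{(x,u)\in K:0<x<1,\ u<F(x),\ u\not\le G(x)\}$. The next lemma is the reason why Player 2 need not randomise.

\begin{lemma}\label{lem:segment}
For every compact $Q\subset K^\circ$ there is $\delta>0$ such that each $(x,u)\in Q$ lies on a segment in $K$ whose projection contains $[x-\delta,x+\delta]$.
\end{lemma}

\begin{proof}
It suffices to treat the points of $K$ near a given $(x_0,u_0)\in K^\circ$. Necessarily $f(x_0)>g(x_0)$. Choose $\eps>0$, an index $j$ and a compact interval $I_0\subset(0,1)$ centred at $x_0$ such that
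\[
\min_{I_0}F^i\ge\max\big(u_0^i,\max_{I_0}G^i\big)+3\eps\quad(i=0,1),\qquad u_0^j\ge\max_{I_0}G^j+2\eps.
\]
Let $\check F^i$ be the greatest convex minorant of $F^i$ on $I_0$. An affine function that lies below $F^i$ on a subinterval, and below $\check F^i$ at its ends, lies below $\check F^i$ on that subinterval. Otherwise its maximum with $\check F^i$ would be a larger convex minorant. Lemma \ref{lem:basic}(i) therefore gives $u\le\check F(x)$ on $K_{I_0}$.

Choose $I=[x_0-2\varrho,x_0+2\varrho]\subset I_0$ on which both $\check F^i$ have a Lipschitz constant $L$ with $4\varrho L\le\eps$. Let $w=(x,u)\in K$ satisfy $|x-x_0|\le\varrho$ and $|u-u_0|_\infty\le\eps$. For $w'=(x',u')\in K_I$ and $t\in[0,1]$,
\[
(1-t)u^i+tu'^i\le\check F^i(x')-2(1-t)\eps\le\check F^i\big((1-t)x+tx'\big).
\]
So $[w,w']\subset K$. Put $\kappa=\eps/C$. The points $w+\kappa(w'-w)$ lie in the box $I\times\{0\le u\le\min_{I_0}F\}\subset D$, whose intersection with $K$ is convex. Hence
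\begin{equation}\label{eq:shrink}
w+\kappa(\conv K_I-w)\subset K.
\end{equation}

By Lemma \ref{lem:basic}(i), $w$ is a convex combination $\alpha_-w_-+\alpha_+w_++\alpha_0w_0$, where $w_\pm\in K$ lie over $x_0\pm2\varrho$ and $w_0\in\conv\Sigma_I$. Comparing the coordinates $u^j$ gives $\alpha_-+\alpha_+\ge\kappa$. Say $\alpha_+\ge\kappa/2$. Then both points $w\pm\frac\kappa2(w_+-w)$ lie in $\conv K_I$, and \eqref{eq:shrink} proves the claim with $\delta=\kappa^2\varrho/2$.
\end{proof}

For $b\ge0$ write $v(x,b)=V(x,(1,b))$. Let $u^-_b(x)$ and $u^+_b(x)$ be the endpoints of the segment $\Phi(x,(1,b))$, with second coordinates $y^-_b(x)\le y^+_b(x)$. For $b>0$ these numbers are the left and right derivatives of the convex function $v(x,\cdot)$. Comparing the inequalities that define maximisers gives
\begin{equation}\label{eq:mono}
b<b',\quad u\in\Phi(x,(1,b)),\quad u'\in\Phi(x,(1,b'))\quad\Longrightarrow\quad u^1\le u'^1,\quad u^0\ge u'^0.
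\end{equation}
For $b>0$ let $O_b=\{x\in(0,1):y^-_b(x)<y^+_b(x)\}$.

\begin{lemma}\label{lem:kink}
Let $x\in O_b$ and let $u\ne G(x)$ lie strictly between $u^-_b(x)$ and $u^+_b(x)$. There is an affine map $z\mapsto u(z)$ with $u(x)=u$ such that, for $z$ near $x$, we have $z\in O_b$ and $u(z)\in\Phi(z,(1,b))$.

Consequently $O_b$ is open, $v(\cdot,b)$ is affine on its components, and $u^\pm_b$ are continuous on $[0,1]$. Moreover $O_b=\varnothing$ for all but countably many $b$.
\end{lemma}

\begin{proof}
Put $\lambda=(1,b)$. The segment $\Phi(x,\lambda)$ has direction $(b,-1)$, so $0<u<F(x)$. A maximiser below $G(x)$ must equal $G(x)$, so $(x,u)\in K^\circ$. Let $z\mapsto u(z)$ parametrise a segment given by Lemma \ref{lem:segment}.

The intersection of $K$ with a small open ball around $(x,u)$ is convex. It therefore contains $(z,u(z)+s(b,-1))$ for all small $|z-x|$ and $|s|$. It contains no point $(z,u')$ with $\lambda\cdot u'>\lambda\cdot u(z)$. For $z=x$ this is clear. For $z\ne x$, joining such a point to a point of the segment on the other side of $x$ would contradict $u\in\Phi(x,\lambda)$. Thus the points $u(z)+s(b,-1)$ are local maximisers on the convex set $K_z$, hence global ones. This proves the first claim.

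Continuity of $u^\pm_b$ follows from the closed graph, combined on $O_b$ with the first claim. Finally, a non-empty $O_b$ contains a rational $z$, and $v(z,\cdot)$ is differentiable outside a countable set.
\end{proof}

\section{A saddle point for the game}\label{sec:saddle}

\subsection{The uninformed player}
For a compact interval $I\subset(0,1)$, let $\cW(I)$ be the set of $(x,u)\in K_I$ for which there is a continuous $\P_x$-martingale $U$ with $U_0=u$ and $(X_t,U_t)\in K$ for $t\le T_I$. If $z\mapsto u(z)$ is affine, we say that the martingale $u(X_t)$ \emph{follows} the corresponding line.

\begin{lemma}\label{lem:wait}
The set $\cW(I)$ is stable, and the martingale $U$ can be chosen measurably in $(x,u)\in\cW(I)$. Every $(x_0,u_0)\in K\setminus\Sigma$ has a neighbourhood in $K$ that is contained in $\cW(I)$ for some $I$ centred at $x_0$.
\end{lemma}

\begin{proof}
Write $X=x+W$ on Wiener space, and identify a martingale in $[0,C]^2$ with its terminal value in $L^2$. We claim that the set of admissible pairs $((x,u),U)$ is closed when $L^2$ has the weak topology. Let $((x_n,u_n),U^n)\to((x,u),U)$. Then $U_0=u\in K_x$. By Mazur's lemma and Doob's inequality, suitable convex combinations of $U^n,U^{n+1},\dots$ converge to $U$ uniformly in time, almost surely. Fix $t$ before the exit time of $x+W$ and $\eps>0$. For large $n$ we have $U^n_t\in K_{x_n+W_t}$, and this set lies in the $\eps$-neighbourhood of the convex set $K_{x+W_t}$. So $U_t\in K_{x+W_t}$. By continuity this also holds at the exit time, which proves the claim.

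The terminal values form a weakly compact metrisable set. Hence $\cW(I)$ is closed, and the Kuratowski--Ryll-Nardzewski theorem gives a Borel selection. Now take a segment in $D$ with endpoints in $\cW(I)$. If it is vertical, we average the two martingales. Otherwise we follow the segment until an endpoint is reached and continue from there. So $\cW(I)$ is stable.

For the last statement note that $x_0\in(0,1)$ and $f(x_0)>g(x_0)$. Choose a compact interval $I_0\subset(0,1)$ centred at $x_0$ and $c\in\R^2$ with $\max_{I_0}G<c<\min_{I_0}F$ and $u_0\not\le c$. The set
\[
Q=\{(x,u)\in K_{I_0}:u\le c,\ u^i=c^i\text{ for some }i\}
\]
is a compact subset of $K^\circ$. By Lemma \ref{lem:segment}, if $I\subset I_0$ is short enough then the part of $Q$ over $I$ lies in $\cW(I)$. Put $A=\cW(I)\cup\{(x,u)\in K_I:u\le c\}$. A segment in $K_I$ can leave $\{u\le c\}$ only through $Q$, so $A$ is stable. It contains $\Sigma_I\cup K_{\partial I}$, and therefore $A=K_I$. Thus $\cW(I)$ contains all points of $K_I$ with $u\not\le c$.
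\end{proof}

A \emph{$K$-martingale from $(x,u)$} is a continuous $\P_x$-martingale $U$ with $U_0=u$ such that $(X,U)$ stays in $K$ up to the time
\[
\sigma_U=\inf\{t\ge0:(X_t,U_t)\in\Sigma\}.
\]
By Lemma \ref{lem:basic}(ii), $\sigma_U\le T$.

\begin{proposition}\label{prop:max}
There is a $K$-martingale from every $(x,u)\in K$. For any such martingale, $i=0,1$, and any randomised stopping time $\tau_i$,
\begin{equation}\label{eq:guarantee}
\cJ^i_x(\sigma_U,\tau_i)\ge u^i+\E_x\big[\big(F^i(X_{\tau_i})-U^i_{\tau_i}\big)\ind_{\{\tau_i<\sigma_U\}}\big]\ge u^i.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:wait} we can cover $K\setminus\Sigma$ by relatively open sets $N_k\subset\cW(I_k)$, $k\ge1$, each lying over the middle half of $I_k$. From a state outside $\Sigma$, take the least $k$ such that $N_k$ contains the state, and run the selected martingale until $X$ reaches $\partial I_k$. Repeat until a step ends in $\Sigma$.

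If this never happens, the ends of the steps increase to a time not exceeding $T$, and the bounded martingale $(X,U)$ converges to a point of $K$. If that point were in some $N_k$, the indices used would eventually be at most $k$. The increments of $X$ over the steps would then be bounded away from zero, which contradicts continuity. So the limit lies in $\Sigma$, and we have a $K$-martingale.

On $\{\sigma_U\le\tau_i\}$ the integrand in $\cJ^i_x$ is at least $\tilde G^i(X_{\sigma_U})\ge U^i_{\sigma_U}$. Optional sampling gives \eqref{eq:guarantee}.
\end{proof}

\subsection{The informed player}
Define the relatively closed subsets of $(0,1)$
\[
Z=\{x:F(x)\in K_x\},\qquad Z_i=\{x:V(x,e_i)=F^i(x)\},
\]
and the barriers
\[
\beta_i(x)=\inf\{b\ge0:u^i=F^i(x)\text{ for some }u\in\Phi(x,e_{1-i}+be_i)\},\qquad\inf\varnothing=\infty.
\]
By the closed graph, $\beta_i$ is lower semicontinuous and a finite infimum is attained. Also $\beta_i=\infty$ outside $Z_i$. With the convention $\infty\cdot0=0$, let
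\[
\mathcal C_x=\{\mu\in[0,\infty)^2:\mu^i\le\beta_i(x)\mu^{1-i}\text{ for each $i$ such that }x\in Z_i\}.
\]
This cone contains $0$ and is closed under bounded suprema. It equals $\{0\}$ for $x\in Z$.

For each path of $X$, we can thus define $\Lambda$ as the \emph{largest} non-increasing function on $[0,T)$ such that
\begin{equation}\label{eq:Lambda}
\Lambda_t\le\lambda\quad\text{and}\quad\Lambda_t\in\mathcal C_{X_t}\qquad\text{for all }t<T.
\end{equation}
Put $\Lambda_{0-}=\lambda$ and $\Lambda_T=\Lambda_{T-}$. Solutions of \eqref{eq:Lambda} can be restricted, concatenated, and extended by zero. Hence $\Lambda_t$ depends only on the path up to time $t$. Moreover $\Lambda$ has the \emph{flow property}: $\Lambda_{t+\cdot}$ is the largest solution for the path $X_{t+\cdot}$ and the initial weights $\Lambda_t$. It is also homogeneous in $\lambda$. The next lemma implies that, outside $Z$, only one barrier is active at a time.

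\begin{lemma}\label{lem:separate}
For $x_0\in(0,1)\setminus Z$ there are a compact interval $J\subset(0,1)\setminus Z$ centred at $x_0$ and weights $\mu\ne0$ such that, for every $z\in J$, the set $\Phi(z,\mu)$ contains a point $u<\min_JF$. Moreover $\mu\in\mathcal C_z$ for $z\in J$.
\end{lemma}

\begin{proof}
We have $f(x_0)>g(x_0)\ge0$. Let $u_0=tF(x_0)\in K_{x_0}$ with $t<1$ maximal. By Lemma \ref{lem:basic}(ii), $K_{x_0}$ is disjoint from $u_0+(0,\infty)^2$. So $u_0\in\Phi(x_0,\mu)$ for some weights $\mu\ne0$.

If $\mu$ is a multiple of $e_i$, take $u=V(z,e_i)e_i$. If $\mu>0$ and $\Phi(x_0,\mu)=\{u_0\}$, use the closed graph. In the remaining case use Lemma \ref{lem:kink}. Finally, if $\mu$ violated the $i$-th constraint of $\mathcal C_z$, every $u\in\Phi(z,\mu)$ would have $u^i=F^i(z)$, by \eqref{eq:mono}, its mirror image, or the definition of $Z_i$.
\end{proof}

\begin{proposition}\label{prop:min}
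The process $\Lambda$ is adapted and right-continuous. The process
\[
Y_t=V(X_t,\Lambda_t)-\int_{[0,t]}F(X_s)\cdot\ud\Lambda_s
\]
satisfies $\E_x[Y_\eta]\le V(x,\lambda)$ for every stopping time $\eta\le T$.
\end{proposition}

\begin{proof}
If $\lambda$ is a multiple of $e_i$, then $\Lambda=\lambda$ until $X$ enters $Z_i$, and $\Lambda=0$ from then on. The process $Y$ does not jump at that time. By Lemma \ref{lem:basic}(iv), $V(\cdot,e_i)$ is concave on the components of $(0,1)\setminus Z_i$. This proves the result for such weights.

\textbf{Part 1.} Let $\lambda>0$ and $x\in J$, with $J$ and $\mu$ as in Lemma \ref{lem:separate}. We prove the claims up to time $T_J$. After rescaling, and exchanging the types if necessary, $\lambda=(1,b)$ and $\mu=(1,b_0)$ with $0\le b_0\le b$. Then
\begin{equation}\label{eq:B}
\Lambda_t=(1,B_t),\qquad B_t=b\wedge\min_{s\le t}\beta_1(X_s),
\end{equation}
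for $t\le T_J$. Indeed, the right-hand side dominates every non-increasing solution of \eqref{eq:Lambda}. It is itself a solution, because $\mu\in\mathcal C_z$ on $J$ gives $B_t\ge b_0$ and hence the constraint for $i=0$. It is adapted, and it is right-continuous because $\beta_1$ is lower semicontinuous.

The function $v(\cdot,b_0)$ is concave on $J$, which settles the case $b=b_0$. Let $b>b_0$. For $b'>b_0$, \eqref{eq:mono} shows that all maximisers at $(z,(1,b'))$ satisfy $u<F(z)$ when $z\in J$ and $\beta_1(z)>b'$. So $v(\cdot,b')$ is concave on the components of $J\cap\{\beta_1>b'\}$.

Take a uniform grid $b_0<b_1<\dots<b_n=b$. Let $B^n_t$ be the largest grid point strictly below $\min_{s\le t}\beta_1(X_s)$, or $b_0$ if there is none. Put $B^n_{0-}=b$ and define $Y^n$ from $(1,B^n)$ as $Y$ is defined from $\Lambda$. By the concavity just shown, $Y^n$ is a supermartingale between the jumps of $B^n$. At a jump from $b_k$ to $b_j$, the position $z$ satisfies $\beta_1(z)\le b_{j+1}$, so $y^+_s(z)=F^1(z)$ for $s\ge b_{j+1}$. The jump of $Y^n$ is thus
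\[
\int_{b_j}^{b_k}\big(F^1(z)-y^+_s(z)\big)\ud s\le\int_{b_j}^{b_{j+1}}\omega_n(s)\,\ud s,
\]
where $\omega_n=\sup_J(y^+_{b_{j+1}}-y^+_{b_j})$ on $[b_j,b_{j+1})$. Each $j$ occurs at most once, so
\[
\E_x[Y^n_{\eta\wedge T_J}]\le v(x,b)+\int_{b_0}^b\omega_n(s)\,\ud s.
\]
If $O_s=\varnothing$, then $\omega_n(s)\to0$ by the closed graph and the compactness of $J$. By Lemma \ref{lem:kink} the integral tends to zero. Since $B^n\to B$ uniformly and $F(X)$ is continuous, $Y^n\to Y$ boundedly at all times up to $T_J$. Hence $\E_x[Y_{\eta\wedge T_J}]\le V(x,\lambda)$.

\textbf{Part 2.} Cover $(0,1)\setminus Z$ by the open middle halves of countably many such intervals $J$. Iterate Part 1 with the least-index rule of Proposition \ref{prop:max}, using the flow property and the strong Markov property. As in that proof, the successive exit times increase to the first time $\rho$ at which $X\in Z\cup\{0,1\}$. Bounded convergence gives the inequality for $Y$ stopped just before $\rho$. If $X_\rho\in Z$, then $V(X_\rho,\Lambda_{\rho-})=\Lambda_{\rho-}\cdot F(X_\rho)$ and $\Lambda=0$ from $\rho$ on. So $Y$ does not jump at $\rho$ and is constant afterwards. If $\rho=T$ there is no jump by definition.
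\end{proof}

\subsection{Verification}
Let $\tau^*$ be generated by $\xi^i_t=1-\Lambda^i_t/\lambda^i$ for $t<T$. A type of weight zero may be assigned any strategy. By \eqref{eq:belief}, homogeneity and the flow property, the continuation of $\tau^*$ after time $t$ depends on the past only through $(X_t,p_t)$.

\begin{theorem}\label{thm:saddle}
Let Assumption \ref{ass:1} hold, let $x\in(0,1)$ and $p\in[0,1]$, and let $\lambda$ be as in \eqref{eq:weights}. Take any $u\in\Phi(x,\lambda)$ and any $K$-martingale $U$ from $(x,u)$. Then the pure stopping time $\sigma_U$ and the strategy $\tau^*$ form a saddle point of the game started at $(x,p)$. The value is
\[
V(x,\lambda)=\max_{u\in K_x}\Big(\frac{1-p}{1-x}\,u^0+\frac px\,u^1\Big).
\]
Almost surely,
\begin{equation}\label{eq:slack}
U_t\in\Phi(X_t,\Lambda_t)\ \text{ for }t\le\sigma_U,\qquad\int_{[0,\sigma_U]}\big(F(X_t)-U_t\big)\cdot\ud\Lambda_t=0.
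\end{equation}
For each stopping time $\eta\le\sigma_U$, on $\{\eta<T,\Lambda_\eta\ne0\}$ the continuation strategies form a saddle point of the game started at $(X_\eta,p_\eta)$.
\end{theorem}

\begin{proof}
Since $H\le F$ and $V(z,\mu)\ge\mu\cdot\tilde G(z)$, the payoff of a pure $\sigma$ against $\tau^*$ is at most $\E_x[Y_\sigma]\le V(x,\lambda)$. Integrating over the randomisation extends this bound to all $\sigma$. By \eqref{eq:guarantee}, $\sigma_U$ obtains at least $\lambda\cdot u=V(x,\lambda)$ against every $\tau$.

By integration by parts, $N_t=\Lambda_t\cdot U_t-\int_{[0,t]}U_s\cdot\ud\Lambda_s$ is a martingale on $[0,\sigma_U]$ with initial value $V(x,\lambda)$. Moreover
\[
Y_t-N_t=\big(V(X_t,\Lambda_t)-\Lambda_t\cdot U_t\big)+\int_{[0,t]}\big(F(X_s)-U_s\big)\cdot\ud(-\Lambda_s),
\]
and both terms are non-negative. Proposition \ref{prop:min} forces both to vanish, which gives \eqref{eq:slack}. Applied conditionally on $\cF_\eta$, the first paragraph shows that the two continuations guarantee $\Lambda_\eta\cdot U_\eta$ and $V(X_\eta,\Lambda_\eta)$. These numbers are equal by \eqref{eq:slack}.
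\end{proof}

\section{Existence of a perfect Bayesian equilibrium}\label{sec:exist}

From now on Assumption \ref{ass:2} holds. Since $\tilde G^0=G^0$ is concave and $K\subset\conv\Sigma$, we have
\begin{equation}\label{eq:u0}
u^0\le G^0(x)\qquad\text{on }K.
\end{equation}
So $Z_0=\varnothing$. For initial weights $(1,b)$, formula \eqref{eq:B} then holds for all $t<T$, and type $0$ does not stop before $T$. We write $\beta=\beta_1$. By strict concavity, equality in \eqref{eq:u0} at $x\in(0,1)$ forces $u\le G(x)$. Hence $\beta>0$, and $B_t>0$ for $t<T$.

For $b>0$ put $G_b=G^0+bG^1$ and
\[
S_b=\{x\in(0,1):v(x,b)=G_b(x)\},\qquad S_b^\circ=S_b\setminus O_b.
\]
Thus $S_b$ is the set where the value at odds ratio $b$ equals $g$. By \eqref{eq:u0} we have $G^1\le y^-_b\le y^+_b\le F^1$ on $(0,1)$, and
\begin{equation}\label{eq:sets}
S_b=\{y^-_b=G^1\},\qquad S_b^\circ=\{y^+_b=G^1\},\qquad\{\beta\le b\}=\{y^+_b=F^1\},\qquad O_b\subset\{\beta\ge b\}.
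\end{equation}
The sets $S_b$ decrease in $b$. Let $\ell_m$ be the tangent line to $F^1$ at $m$. A \emph{plateau at level $b$} is a non-empty open interval on which $\beta=b$. The condition that we shall need is
\begin{equation}\label{eq:cond}
\text{every plateau at a level $b<1$ is contained in $S_b$.}\tag{$*$}
\end{equation}

\subsection{The shape of the value}

\begin{lemma}\label{lem:shape}
Let $b>0$.
\begin{itemize}
\item[(i)] $v(\cdot,b)$ is locally concave on $\{\beta>b\}\cup O_b$, an open set containing $S_b$. It is locally convex outside $S_b$.
\item[(ii)] $u^+_b$ is affine on intervals in $\{\beta>b\}\setminus S_b^\circ$, and $u^-_b$ is affine on intervals in $\{\beta\ge b\}\setminus S_b$. In particular, $O_b$ is dense in every plateau at level $b$.
\item[(iii)] On a component $(l,r)$ of $O_b$, the set $P=(l,r)\cap\{\beta=b\}$ is an interval, a point or empty. The function $y^+_b$ is convex and $C^1$ there, with distributional second derivative $(F^1)''\ind_P$.
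\item[(iv)] Let $m\notin O_b$ and $\beta(m)\le b$. If $u^+_b$ or $u^-_b$ is affine on a one-sided neighbourhood of $m$, then its second coordinate equals $\ell_m$ there.
\item[(v)] If \eqref{eq:cond} holds and $b<1$, then the endpoints of each component of $O_b$ lie in $S_b^\circ\cup\{0,1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Concavity follows from Lemmas \ref{lem:basic}(iv) and \ref{lem:kink}. If $x\notin S_b^\circ$, then $(x,u^+_b(x))\notin\Sigma$. The martingale of Lemma \ref{lem:wait} gives, for all small intervals $I$ around $x$,
\begin{equation}\label{eq:sub}
v(x,b)=\E_x\big[U^0_{T_I}+bU^1_{T_I}\big]\le\E_x\big[v(X_{T_I},b)\big].
\end{equation}
A continuous function with this property at each point of an interval is convex there.

(ii) If $\beta(x)>b$ and $x\notin S_b^\circ$, then $(x,u^+_b(x))\in K^\circ$. Take a non-vertical segment in $K$ through this point. The function $v(\cdot,b)$ is concave near $x$ and dominates $u^0+bu^1$ along the segment, with equality at $x$. So it is affine near $x$, and there the segment consists of maximisers. As $K$ is convex near the point, $y^+_b$ is concave near $x$. The same argument shows that it coincides with the second coordinate of the segment. Hence $u^+_b$ is affine near $x$.

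A compact interval in $\{\beta\ge b\}\setminus S_b$ lies in $\{\beta>b'\}\setminus S_{b'}$ for all $b'<b$ close to $b$, and $u^+_{b'}\to u^-_b$ as $b'\uparrow b$. This gives the second claim. On a plateau disjoint from $O_b$, the function $y^-_b=F^1$ would therefore be affine, which is impossible.

(iii) On $(l,r)$ the function $v(\cdot,b)$ is affine, so \eqref{eq:sub} is an equality. Hence $U_{T_I}$ is a maximiser and $y^+_b(x)\le\E_x[y^+_b(X_{T_I})]$. Thus $y^+_b$ is convex. It lies below $F^1$, equals $F^1$ on $P$, and is locally affine outside $P$. Strict convexity of $F^1$ rules out gaps in $P$, and differentiability of $F^1$ makes the contact tangential.

(iv) Suppose not. Then the affine piece contains an interior point $w=(z,u)$ with $u^1<\ell_m(z)$. Let $N$ be the affine function that equals $v(\cdot,b)$ on the given neighbourhood. For $m'$ near $m$ consider $K'=K\cap\{u^1\le\ell_{m'}(x)\}$. This set is convex by \eqref{eq:u0} and stability. It contains $w$ and the whole section of $K$ over $m'$. The affine function $u^0+bu^1-N(x)$ has a local maximum $0$ on $K'$ at $w$, so it is non-positive on $K'$.

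Hence $v(\cdot,b)\le N$ near $m$, with equality at $m$. Since $m\notin S_b$, part (i) gives $v(\cdot,b)=N$ near $m$. Now take $m'$ on the side of $m$ opposite to $z$. The segment from $w$ to $(m',u^+_b(m'))$ lies in $K'$, and its point over $m$ is a maximiser with $u^1\le\ell_{m'}(m)<F^1(m)$. This contradicts $m\notin O_b$.

(v) Suppose that $r<1$ and $r\notin S_b^\circ$. The argument for $l$ is the same. As $r\notin O_b$, we have $r\notin S_b$. If $\beta(r)>b$, then by (ii) the functions $y^-_b\le y^+_b$ are affine near $r$ and agree at $r$. They then agree near $r$, which is false. So $\beta(r)\le b$. By (ii) and (iv), $y^-_b=\ell_r$ just to the left of $r$. There $\ell_r<y^+_b\le F^1$, so $y^+_b$ is not affine on any interval $(r-\eps,r)$. By (iii), some such interval is a plateau. It is not contained in $S_b$, because $S_b$ is closed in $(0,1)$. This contradicts \eqref{eq:cond}.
\end{proof}

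\subsection{A candidate PBE and the criterion}
For an initial odds ratio $b\le1$ define
\[
\sigma_0=\inf\big\{t\ge0:\ (B_t=1,\ X_t\in S_1)\ \text{ or }\ (B_t<1,\ X_t\in S^\circ_{B_t})\big\}\wedge T
\]
and the stopping rate
\[
k(x,b)=\frac{(F^1)''(x)}{2\big(F^1(x)-G^1(x)\big)}\,\ind_{\{\beta(x)=b<1,\ x\in S_b\}}.
\]
Let $\sigma^*$ be generated by
\begin{equation}\label{eq:zeta}
1-\zeta_t=\ind_{\{t<\sigma_0\}}\exp\Big(-\int_0^tk(X_s,B_s)\,\ud s\Big).
\end{equation}

\begin{theorem}\label{thm:PBE}
Under Assumptions \ref{ass:1} and \ref{ass:2}, a PBE exists if and only if \eqref{eq:cond} holds. In that case $(\sigma^*,\tau^*)$ is a PBE with $A=\{(x,p):p\le x\}$. A PBE in which Player 2 uses pure stopping times exists if and only if there is no plateau at a level $b<1$.
\end{theorem}

\begin{proof}
\textbf{Part 1: sufficiency.} Assume \eqref{eq:cond}. By Lemma \ref{lem:shape}(v), once $X_t\in O_{B_t}$ with $B_t<1$, the process $B$ stays constant up to and including the exit time from that component of $O_{B_t}$. The exit point lies in $S^\circ_{B_t}\cup\{0,1\}$. So $\sigma_0$ is the first time at which $X_t\in S_{B_t}\cup\{0,1\}$, possibly followed by one such exit time. It is a measurable function of $(X,b)$, because $B$ is lower semicontinuous and the sets $S_b$ are decreasing with closed graph. Property (P1) holds because $0<B_t\le1$.

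Given $\cF_\eta$ and $\tau^*>\eta$, the path after $\eta$ has law $\hP^{p_\eta}_{X_\eta}$. By \eqref{eq:B} and \eqref{eq:zeta}, each ratio in (P2) equals $1-\nu^{p_\eta}_s$ evaluated on that path. So (P2) holds. By Theorem \ref{thm:saddle}, it remains to find $u\in\Phi(x,(1,b))$ with $\cJ^i_x(\sigma^*,\cdot)\ge u^i$ for $i=0,1$.

Let $b<1$ and $u=u^+_b(x)$, and take a $K$-martingale $U$ from $(x,u)$. By \eqref{eq:slack} and \eqref{eq:sets}, $\sigma_U\le\sigma_0$. Moreover, either $\sigma_U=\sigma_0$ or $X_{\sigma_U}\in O_{B_{\sigma_U}}$. Put
\[
\rho=\inf\{t\ge0:B_t<1,\ X_t\in O_{B_t}\}\wedge\sigma_U.
\]
Suppose that at some time $t\le\sigma_U$ we have $B_t=b'<1$ and $X_t$ lies in a component $(l,r)$ of $O_{b'}$. Let $s$ be the first time at which $B=b'$. On $[s,t)$ the path avoids $S^\circ_{b'}$, so it stays in $(l,r)$ by Lemma \ref{lem:shape}(v). By the first paragraph, $B=b'$ on $[s,\sigma_0]$ and $\sigma_0$ is the next exit time from $(l,r)$. So $s$ does not depend on $t$, and $s=\rho$.

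We also have $U_\rho=u^+_{b'}(X_\rho)$. If $b'=b$, this is our choice of $u$. If $b'<b$, then $\ud B$ charges $(\rho-\eps,\rho]$ for every $\eps>0$, so \eqref{eq:slack} gives $U^1_\rho=F^1(X_\rho)$. On the event under consideration we now redefine $U_t=u^+_{b'}(X_t)$ for $\rho\le t\le\sigma_0$. Outside this event $\rho=\sigma_U=\sigma_0$.

The rate $k$ vanishes before $\rho$, since $k(z,b')>0$ implies $z\in O_{b'}$. On $(l,r)$ we have
\[
\tfrac12(u^+_{b'})''=k(\cdot,b')\,(u^+_{b'}-G)\qquad\text{almost everywhere.}
\]
For the second coordinate this follows from Lemma \ref{lem:shape}(iii) and \eqref{eq:cond}. It follows for the first coordinate because $v(\cdot,b')$ is affine and equals $G_{b'}$ wherever $k>0$. Put $R_t=\exp(-\int_0^tk(X_s,B_s)\,\ud s)$. By It\^o's formula,
\[
R_tU_t-\int_0^tG(X_s)\,\ud R_s
\]
is a bounded martingale on $[0,\sigma_0]$. Since $U\le F(X)$ and $U_{\sigma_0}\le\tilde G(X_{\sigma_0})$, optional sampling gives $\cJ^i_x(\sigma^*,\cdot)\ge u^i$.

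For $b=1$ take $u=u^-_1(x)$, and let $E$ be the closure of $\{\beta<1\}$. If $x\in S_1$, immediate stopping guarantees $G(x)=u$. If $x\in E\setminus S_1$, then $B_t<1$ for all $t>0$ almost surely, and the argument above applies. Otherwise $u^-_1$ is affine on the component of $(0,1)\setminus(E\cup S_1)$ that contains $x$, by Lemma \ref{lem:shape}(ii). We follow it until $X$ leaves that component, and then use the previous cases.

Thus (P3) holds. If there is no plateau below level $1$, then \eqref{eq:cond} holds, and by Lemmas \ref{lem:kink} and \ref{lem:shape}(iii) the rate $k$ vanishes outside a countable set. Then $\sigma^*=\sigma_0$ is pure.

\medskip
\textbf{Part 2: necessity.} Take a PBE and a plateau $J$ at a level $b<1$. We shall show that $J\subset S_b$ and that Player 2 randomises. By Lemma \ref{lem:shape}(ii) and the closedness of $S_b$, we may assume that $J$ lies in a component $(l,r)$ of $O_b$. Put $T'=T_{(l,r)}$. Fix $x\in J$ and let $(\sigma,\tau)$ be the equilibrium started at $(x,x)$. Its value is
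\begin{equation}\label{eq:v1}
v(x,1)=v(x,b)+(1-b)F^1(x).
\end{equation}

\emph{Step 1: on $[0,T')$ we have $\xi^0=0$ and $\xi^1=1-b$.}
The vector $u=u^+_b(x)$ lies in $\Phi(x,(1,1))$. As $\tau$ is optimal, \eqref{eq:guarantee} is an equality for every $K$-martingale from $(x,u)$. So before $\sigma_U$, type $i$ can stop only when $U^i=F^i(X)$.

We identify the open planar set $\Omega=\{(z,y):l<z<r,\ y^-_b(z)<y<y^+_b(z)\}$ with a subset of $K^\circ$ by the affine map $(z,y)\mapsto(z,v(z,b)-by,y)$. For small $\eps$ the graph of $\ell_x$ lies in $\Omega$ over $0<|z-x|\le\eps$. Choose a continuous $\psi$ on $(l,r)$, with graph in $\Omega$, that agrees with $\ell_x$ at $x\pm\eps$. Let $I\subset(l,r)$ be a compact interval containing $x\pm\eps$. Choose $\delta=\eps/n$ so small that, for each $z\in I$, the two lines through $(z,\psi(z))$ and $(z\pm\delta,\psi(z\pm\delta))$ lie in $\Omega$ over $[z-\delta,z+\delta]$.

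Fix a nearest-neighbour walk $z_0,\dots,z_j$ on $x+\delta\mathbb Z$ that starts at $x+\eps$ or $x-\eps$ and ends on first leaving $I$. Let $U$ follow $\ell_x$ until time $T_{(x-\eps,x+\eps)}$. Then, from $z_i$, let it follow the line through $(z_i,\psi(z_i))$ and $(z_{i+1},\psi(z_{i+1}))$ until $X$ has moved by $\delta$. As soon as $X$ completes the walk or departs from it, continue with any $K$-martingale. On the event that $X$ performs the walk, $(X,U)$ is in $K^\circ$ during $[T_{(x-\eps,x+\eps)},T_I]$, so neither type stops then. These countably many events have total probability one. Let $\eps\downarrow0$ and $I\uparrow(l,r)$. Since also $u^0<F^0(x)$, we find that $\xi^0=0$ and $\xi^1=1-b'$ on $[0,T')$ for a constant $b'$.

Player 2 may wait until $X$ leaves a small interval $I'\subset J$ around $x$, and then play optimally for the weights $(1,b')$. Hence
\[
v(x,1)\ge(1-b')F^1(x)+\E_x\big[v(X_{T_{I'}},b')\big].
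\]
If $b'>b$, then $v(\cdot,b')=v(\cdot,b)+(b'-b)F^1$ is strictly convex on $J$, and the inequality contradicts \eqref{eq:v1}. If $b'<b$, we shrink $I'$ to $x$ and get $v(x,b)-v(x,b')\ge(b-b')F^1(x)$. This contradicts $\beta(x)=b$. So $b'=b$.

\emph{Step 2: restrictions on $\sigma$.}
Let $b'\in(0,1)$. Player 1 may let a weight $1-b'$ of type $1$ stop at $T_{(x-\eps,x+\eps)}$, while the remaining weights $(1,b')$ wait until $T'$ and then use $\tau^*$. As $\sigma$ is optimal, letting $\eps\downarrow0$ gives
\[
v(x,1)\le(1-b')\big(F^1(x)-\zeta_0(F^1-G^1)(x)\big)+\E_x\big[G_{b'}(X_\sigma)\ind_{\{\sigma<T'\}}+v(X_{T'},b')\ind_{\{\sigma\ge T'\}}\big].
\]
For $b'=b$ the expectation is at most $\E_x[v(X_{\sigma\wedge T'},b)]=v(x,b)$, so equality holds by \eqref{eq:v1}. Therefore
\begin{equation}\label{eq:support}
\zeta_0=0,\qquad X_\sigma\in S_b\ \text{ almost surely on }\{\sigma<T'\}.
\end{equation}
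The right-hand side is minimal at $b'=b$. It is differentiable there, because $l,r\notin O_b$. Its derivative must vanish, so
\begin{equation}\label{eq:indiff}
F^1(x)=\E_x\Big[\int_{[0,T')}G^1(X_t)\,\ud\zeta_t+(1-\zeta_{T'-})\,y^+_b(X_{T'})\Big].
\end{equation}

\emph{Step 3: the Markov property.}
Property (P2) concerns only marginal laws, so we first turn it into a pathwise identity. Put $q(z)=bz/(1-z+bz)$. The laws $\mathbb Q_z=\hP^{q(z)}_z$ describe the Doob transform of $X_{\cdot\wedge T}$ by $1-z+bz$. They form a strong Markov family, and $\mathbb Q_z$ is equivalent to $\P_z$. Let
\[
R=1-\zeta,\qquad\Pi_t=\E^{\mathbb Q_x}\Big[\int_t^\infty R_s\,\ud s\,\Big|\,\cF_t\Big],\qquad e(z)=\E^{\mathbb Q_z}\big[\sigma^{q(z)}\big].
\]
Then $\Pi_t+\int_0^tR_s\,\ud s$ is a continuous $\mathbb Q_x$-martingale, and $\Pi$ and $R$ first vanish at the same time. By Step 1, conditioning on survival at a stopping time $\eta<T'$ amounts to using $\mathbb Q_x$. Integrating (P2) over $s$, with $\varphi$ the identity on $[0,1]$, gives $\Pi_\eta=R_\eta e(X_\eta)$.

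Now let $\eta=t_0\wedge T_{I'}$, where $t_0\ge0$ and $I'\subset J$ is a compact interval around $x$. On $[\eta,\infty)$ define $R',\Pi'$ in the same way, from the equilibrium started at $(X_\eta,X_\eta)$ and applied to the path after $\eta$. They satisfy the same identity with the same function $e$, and $R'_\eta=1$. By right-continuity, $\Pi R'=\Pi'R$ on $[\eta,T')$. So, until $R$ or $R'$ vanishes, the ratio $Q=R/R'=\Pi/\Pi'$ is continuous and locally of finite variation. Comparing the finite variation parts in $\Pi=Q\Pi'$ gives
\[
-R\,\ud t=-QR'\,\ud t+\Pi'\,\ud Q.
\]
Thus $Q$ is constant. By continuity $\Pi$ and $\Pi'$ then vanish together, unless $R_\eta=0$. In either case $R=R_\eta R'$ on $[\eta,T')$.

Formula \eqref{eq:indiff} holds for every starting point in $J$. So the conditional expectation, given $\cF_\eta$, of the random variable in \eqref{eq:indiff} is $\int_{[0,\eta]}G^1(X_t)\,\ud\zeta_t+R_\eta F^1(X_\eta)$. As $t_0$ varies, this is a $\P_x$-martingale. In the Brownian filtration a martingale of finite variation is constant, so It\^o's formula gives
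\[
(F^1-G^1)(X_t)\,\ud\zeta_t=\tfrac12(1-\zeta_t)(F^1)''(X_t)\,\ud t\qquad\text{on }[0,T_{I'}].
\]
Hence $\sigma$ has a finite positive stopping rate from time zero, and it is not pure. By \eqref{eq:support} and the closedness of $S_b$, we get $x\in S_b$.
\end{proof}

\begin{remark}\label{rem:moebius}
A plateau contained in $S_b$ lies in $O_b$, so $G_b=(1-x+bx)g$ is affine on it. Suppose that, for each $b\in(0,1)$, this function is not affine on any interval. Then a PBE exists if and only if $\beta$ has no plateau below level $1$.
\end{remark}

\section{Examples}\label{sec:examples}

We shall use the following observation:
\begin{equation}\label{eq:meets}
\text{if $h(1)=f(1)$, then every component of $\{\beta>b\}$ meets $S_b$.}
\end{equation}
Indeed, $y^+_b=F^1$ at both endpoints of the component, even if they are $0$ or $1$. If the component missed $S_b$, then by Lemma \ref{lem:shape}(ii) the function $y^+_b$ would be a chord of $F^1$. This contradicts $y^+_b\le F^1$.

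\subsection{Concave lower payoffs}
When $g$ is concave, conditions (v) and (vi) of \cite[Assumption 2.3]{DHP} can be dropped, as can monotonicity of the payoffs. Let $M_t=\max_{s\le t}X_s$. Let $c(m)$ be the largest root in $(0,m)$ of $\ell_m=G^1$, that is, of
\[
c\,\big(f(m)-g(c)\big)=m(m-c)f'(m).
\]
Wherever they make sense, define
\begin{align*}
a(m)&=\int_m^1\frac{G^0(c(z))}{z-c(z)}\exp\Big(-\int_m^z\frac{\ud s}{s-c(s)}\Big)\ud z,\\
\gamma(m)&=\frac{(G^0)'(c(m))-\big(a(m)-G^0(c(m))\big)/\big(m-c(m)\big)}{(F^1)'(m)-(G^1)'(c(m))}.
\end{align*}
These are the formulae of \cite[Sec.~5]{DHP} in our coordinates, with the largest root in place of the unique one.

\begin{theorem}\label{thm:concave}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold and let $g$ be concave on $[0,1]$. Then there is a PBE in which Player 2 uses the pure stopping time $\inf\{t:X_t\in S_{B_t}\}\wedge T$.

Suppose also that $g$ is differentiable on $(0,1)$ and that $h(1)=f(1)>g(1)$. Let $s$ be the largest minimiser of $(f(1)-g(z))/(1-z)$ over $z\in[0,1)$.
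\begin{itemize}
\item[(i)] If $s(f(1)-g(s))\ge(1-s)f'(1-)$, then $\beta\ge1$ and $S_1=(0,s]$. In the original game Player 1 does not stop before $T$.
\item[(ii)] Otherwise $\{\beta<1\}=(m_1,1)$ for some $m_1\in[0,1)$. On this interval $\beta=\gamma$ is strictly decreasing, $S_{\beta(m)}=(0,c(m)]$, and the value of the original game is $a(m)+mf(m)$. If $m_1>0$, then $\gamma(m_1+)=1$ and $S_1=(0,c(m_1+)]$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $b<1$. Then $G_b=(1-b)G^0+bg$ is strictly concave. If $z\in S_b$, Lemma \ref{lem:basic}(i) on $[0,z]$ gives $(0,z]\subset S_b$. A component of $O_b$ that met $S_b$ would thus contain an interval on which $v(\cdot,b)$ is both affine and strictly concave. On a component that missed $S_b$, the function $y^-_b$ would be affine and $y^+_b>y^-_b$ would be convex with the same end values. Both are impossible, so $O_b=\varnothing$. By Lemma \ref{lem:shape}(ii) there is no plateau at level $b$, and Theorem \ref{thm:PBE} gives the first claim.

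The least concave majorant $\hat g$ of $\tilde G^0+\tilde G^1$ equals $g$ on $[0,s]$. On $(s,1]$ it is affine and larger than $g$. We have $v(\cdot,1)\le\hat g$. The inequality in (i) says that the segment from $(s,G(s))$ to $(1,H(1))$ lies in $D$. If it does, then $v(\cdot,1)=\hat g$ and $y^-_1<F^1$ on $(0,1)$, so $\beta\ge1$. Conversely, if $\beta\ge1$, then $v(\cdot,1)$ is a limit of concave functions and so equals $\hat g$. Lemma \ref{lem:shape}(ii) then shows that $u^-_1$ traces this segment. This proves (i), and shows that $\{\beta<1\}\ne\varnothing$ in case (ii).

By \eqref{eq:meets}, for $b<1$ the set $\{\beta>b\}$ is empty or an open interval with left endpoint $0$. So $\beta\wedge1$ is non-increasing. It is strictly decreasing to the right of $m_1=\inf\{\beta<1\}$, as there is no plateau. Suppose that $\{\beta>b\}=(0,m)$ with $b<1$ and $0<m<1$. Then $S_b=(0,c]$ with $0<c<m$. By Lemma \ref{lem:shape}(ii) and (iv), $u^+_b$ is affine on $[c,m]$ with second coordinate $\ell_m$. So $c=c(m)$ by \eqref{eq:sets}.

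Near $c$ the function $v(\cdot,b)$ is concave and touches the differentiable function $G_b$ from above. Their derivatives at $c$ therefore agree:
\begin{equation}\label{eq:fit}
b\big((F^1)'(m)-(G^1)'(c)\big)=(G^0)'(c)-\frac{\tilde a(m)-G^0(c)}{m-c},
\end{equation}
where $\tilde a(m)=\max\{u^0:(u^0,F^1(m))\in K_m\}$. The right-hand side is positive by \eqref{eq:u0} and strict concavity, so $m$ determines $b$. If $m_1>0$, this forces $\beta(m_1+)=1$, since otherwise $m=m_1$ would serve for all $b\in(\beta(m_1+),1)$. In that case $S_1=\bigcap_{b<1}S_b=(0,c(m_1+)]$.

For $m>m_1$ we may take $b=\beta(m)$. Started at $m$, Player 2 stops at $\sigma_0=\inf\{t:X_t\le c(M_t)\}\wedge T$. By \eqref{eq:slack}, a $K$-martingale from $(m,u^+_b(m))$ ends at $\tilde G(X_{\sigma_0})$, so $\tilde a(m)=\E_m[G^0(X_{\sigma_0})]$. The classical formula for such stopping times (see \cite{AY}),
\[
\P_m(M_{\sigma_0}>z)=\exp\Big(-\int_m^z\frac{\ud s}{s-c(s)}\Big),\qquad m\le z<1,
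\]
together with $G^0(1)=0$, gives $\tilde a=a$. So $\beta=\gamma$ by \eqref{eq:fit}, and $v(m,1)=a(m)+F^1(m)$.
\end{proof}

\subsection{Quadratic payoffs without a PBE}

\begin{theorem}\label{thm:no}
Let $g(x)=\alpha x+\kappa x^2$ with $0<\kappa<\alpha$. Let Assumptions \ref{ass:1} and \ref{ass:2} hold, with $h(1)=f(1)>g(1)$ and
\[
\limsup_{x\downarrow0}\frac{f(x)}x<\frac43\,\alpha.
\]
Then the game has no PBE.
\end{theorem}

\begin{proof}
If $x\in S_b$, then $G_b''(x)\le0$ by Lemma \ref{lem:shape}(i). This reads
\begin{equation}\label{eq:curv}
b\le1-\frac{\kappa}{\alpha+3\kappa x}.
\end{equation}
So $b^*=\sup\{b>0:S_b\ne\varnothing\}<1$, where $\sup\varnothing=0$. By \eqref{eq:meets}, $\beta\le b^*$ everywhere.

We claim that $b^*>b_0\coloneqq1-\kappa/\alpha$. Suppose not. Then $v(\cdot,b)$ is convex for $b>b_0$, hence also for $b=b_0$. The function $v(\cdot,b_0)$ vanishes at $0$ and dominates $G_{b_0}(x)=\alpha x-\kappa^2x^3/\alpha$. So $v(x,b_0)\ge\alpha x$. Take a $K$-martingale $U$ from $(x,u^+_{b_0}(x))$. Since $G_{b_0}$ is concave,
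\[
\alpha x\le\E_x\big[U^0_{\sigma_U}+b_0U^1_{\sigma_U}\big]\le G_{b_0}(x)+C\,\P_x(X_{\sigma_U}=1).
\]
Therefore
\begin{equation}\label{eq:cubic}
\P_x(X_{\sigma_U}=1)\ge\frac{\kappa^2}{\alpha C}\,x^3.
\end{equation}

We contradict this by a martingale form of Gehring's argument \cite{Geh}. Choose $\eps\in(0,1)$ and $\alpha'<4\alpha/3$ with $f(z)\le\alpha'z$ on $[0,\eps]$. Put $\varrho=\alpha/\alpha'>3/4$. For $x<\eps$ let $\eta=\sigma_U\wedge T_{(0,\eps)}$ and $N=U^1/\alpha'$. By \eqref{eq:u0} we have $U^1\ge G^1(X)$ up to $\sigma_U$, so $\varrho X^2\le N\le X^2$ on $[0,\eta]$. The martingale $N-2mX+m^2$ is non-positive when $X=m$, and for $m<x$ its initial value is at most $x^2$. Optional sampling gives
\[
\E_x\big[(\varrho X_\eta^2-2mX_\eta+m^2)\ind_{\{M_\eta\ge m\}}\big]\le x^2\ind_{\{m<x\}},\qquad m>0.
\]
Multiplying by $m^{q-3}$, where $q>2$, and integrating over $m$ yields
\[
\E_x\Big[M_\eta^{q-2}\Big(\frac{\varrho X_\eta^2}{q-2}-\frac{2X_\eta M_\eta}{q-1}+\frac{M_\eta^2}q\Big)\Big]\le\frac{x^q}{q-2}.
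\]
For $q=3$ the quadratic form in brackets is positive definite, because $\varrho>3/4$. It remains so for some $q>3$. Hence $\P_x(M_\eta=\eps)=O(x^q)$ as $x\downarrow0$, which contradicts \eqref{eq:cubic}. This proves the claim.

Take $x_n\in S_{b_n}$ with $b_n\uparrow b^*$. By the claim and \eqref{eq:curv}, the $x_n$ stay away from $0$. They stay away from $1$ because $v$ is continuous and $v(1,b^*)=b^*f(1)>G_{b^*}(1)$. So there is $x^*\in S_{b^*}$. As $\beta(x^*)\le b^*$, \eqref{eq:sets} gives $x^*\in O_{b^*}$. On $O_{b^*}$ we have both $\beta\ge b^*$ and $\beta\le b^*$, so there is a plateau at level $b^*<1$. For $b<1$ the function $G_b$ is a polynomial of degree three, and Remark \ref{rem:moebius} completes the proof.
\end{proof}

The theorem covers the example in the introduction. It also covers $f(x)=x$ and $g(x)=\alpha x+\kappa x^2$ for $3/4<\alpha<1$ and all small $\kappa>0$, whereas for $\kappa=0$ a PBE is computed in \cite[Sec.~7.1]{DHP}. Finally, consider the family
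\[
f(x)=x+\frac\eta2x^2,\qquad g(x)=\frac{2\vartheta-1}{\vartheta^2}\,x+\frac{\eta(3\vartheta-2)}{2\vartheta^3}\,x^2,\qquad h(1)=f(1),
\]
which is solved in \cite[Sec.~7.2]{DHP} for $\vartheta\in(\frac12,\frac23)$. For each $\vartheta\in(\frac12,1)$ and all sufficiently small $\eta>0$, Theorems \ref{thm:concave} and \ref{thm:no} show that a PBE exists if and only if $\vartheta\le\frac23$.

\end{document}
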